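\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\title{From Nine to Exponentially Many Limit Cycles\\ in Competitive Lotka--Volterra Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li, Tian and Yu found a strictly competitive three-species Lotka--Volterra system with nine limit cycles, eight of which bifurcate from a fine focus. We extend their theorem to every dimension $n\ge3$, with $4n-4$ cycles bifurcating from a fine focus and one more of finite amplitude. Four species thus give twelve small cycles and a thirteenth outside them. We then prove that the local cyclicity grows at least exponentially: $3k+2$ species suffice for a fine focus whose order and cyclicity equal $(3^k-1)/2$. The number $n^2-1$ of essential parameters, which is attained for $n=3$, is therefore exceeded for all $n\ge23$. In every example the center manifold is two-dimensional and attracting. No new machine computation is needed.
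\end{abstract}

{\small\noindent\textbf{Keywords.} Competitive Lotka--Volterra system, fine focus, Hopf bifurcation, cyclicity, limit cycles, Chebyshev polynomials.\par}

\section{Introduction}

How many periodic regimes can emerge from one state of coexistence? For two competing Lotka--Volterra species there are none. For three species, the long-term motion takes place on Hirsch's carrying simplex \cite{Hirsch}, and Zeeman showed that Hopf bifurcations occur in six of her 33 classes \cite{Zeeman}. The lower bound for the number of limit cycles rose to two in the work of Hofbauer and So \cite{HofbauerSo}, and later to three \cite{GYW} and four \cite{GY,YHX}.

The present record is nine. Wang, Shao and Dai certified a system with seven small cycles and two large ones, as well as a fine focus of order eight \cite{WSD}. Li, Tian and Yu certified a fine focus of order eight whose eight small cycles coexist with an enclosing cycle \cite{LTY}. Eight is also the number of essential parameters of a three-species system. For $n$ species that number is $n^2-1$.

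Four competing species can already behave chaotically \cite{ACPT}, so the total number of periodic orbits says little when $n\ge4$. The local question keeps its meaning. By Hilbert's basis theorem, the order of a fine focus is bounded in each dimension, as in \cite[Sect.~3.5]{LTY}. We know of no earlier competitive Lotka--Volterra system, in any dimension, with a fine focus of order above eight. For general quadratic systems, Llibre and Zhang obtained $2^{n-3}$ cycles from an equilibrium with a purely imaginary pair and $n-2$ zero eigenvalues \cite{LZ}. There the center manifold is the whole space. We ask what is possible when it is two-dimensional, and whether the number of parameters limits the answer.

With the positive equilibrium at $E=\one=(1,\ldots,1)$, a strictly competitive system reads
\begin{equation}\label{eq:model}
\dot x_i=x_i\sum_{j=1}^nA_{ij}(x_j-1),\qquad i=1,\ldots,n,\qquad A_{ij}<0 .
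\end{equation}
At a fine focus we always require that $A$ have one purely imaginary pair of eigenvalues, and that all its other eigenvalues have negative real part.

We use two constructions. The first attaches species to the critical system of \cite{LTY}. Each responds strongly to the oscillation and acts back weakly, and each removes four more focus values. The second arranges the species in a cascade, in which every group of three applies the cubic Chebyshev polynomial to the output of the preceding group.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For every $n\ge3$ there is a system \eqref{eq:model} for which $E$ is a fine focus of order $4n-4$ and local cyclicity $4n-4$. Arbitrarily close to it are systems \eqref{eq:model} with at least $4n-3$ limit cycles. Of these, $4n-4$ are hyperbolic and bifurcate from $E$, and one has finite amplitude.
\item[(b)] For every $n\ge5$ there is a system \eqref{eq:model} for which $E$ is a fine focus whose order and local cyclicity both equal
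\[
N_n=\tfrac12\bigl(3^{\lfloor(n-2)/3\rfloor}-1\bigr).
\]
The $N_n$ bifurcating cycles are hyperbolic. In particular, the local cyclicity can exceed $n^2-1$ for every $n\ge23$.
\end{enumerate}
\end{theorem}

The case $n=3$ of (a) is the theorem of \cite{LTY}, and we do not improve the bound nine in that dimension. Part (a) uses the certified matrix of \cite{LTY}. Part (b) is independent of it and gives the larger number from $n=17$ on. For example, $N_{17}=121$ and $N_{23}=1093$.

\section{The Hopf condition and the displacement function}\label{sec:hopf}

We recall the standard reduction in the form needed below. Consider an analytic family of vector fields with an equilibrium at the origin. A \emph{Hopf point} is a member whose linear part has simple eigenvalues $\pm i\omega$, $\omega>0$, and all other eigenvalues in the open left half-plane. Choose linear coordinates $(z,\zeta)\in\mathbb C\times\mathbb R^{n-2}$ in which the linearized equation for $z$ is $\dot z=i\omega z$. Write $O(j)$ for terms of degree at least $j$. For each $N$, Lyapunov's construction gives a polynomial $F=|z|^2+O(3)$ with
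\begin{equation}\label{eq:lyap}
\dot F=\sum_{k=1}^N l_k|z|^{2k+2}+O(2N+3).
\end{equation}
The equilibrium is a \emph{fine focus of order $N$} if $l_N$ is the first nonzero coefficient. Its \emph{local cyclicity} is the largest number of limit cycles that can shrink to it as the parameters tend to their critical values.

Put $z=re^{i\theta}$ and $\zeta=r\chi$. The map from $\theta=0$ to $\theta=2\pi$ is analytic in $(r,\chi)$. At $r=0$ it is affine in $\chi$, with spectral radius less than one. Hence, for small real $r$ and nearby parameters, the implicit-function theorem gives an orbit arc $\gamma_r$ that starts at $z=r$, makes one turn, ends at a real value $z=\hat r$, and has the same $\zeta$ at both ends. For any analytic $F=|z|^2+O(3)$, possibly depending on the parameters, set
\[
D(r)=\int_{\gamma_r}\dot F\,\dd t=(\hat r-r)\bigl(2r+O(r^2)\bigr).
\]
This function is analytic in $r$ and the parameters. Let $V_k$ be its coefficient of $r^{2k+2}$.

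The nearby Hopf points are given by $V_0=0$. At such a point, integration of \eqref{eq:lyap} along $\gamma_r$ shows that the focus has order $N$ exactly when $D$ has a zero of order $2N+2$. Thus $V_0=\cdots=V_{N-1}=0$ implies $D=V_Nr^{2N+2}+O(r^{2N+3})$. Small periodic orbits lie on the two-dimensional center manifold. Each corresponds to one positive and one negative zero of $D$, and simple zeros give hyperbolic cycles.

\begin{lemma}\label{lem:cyc}
A fine focus of order $N$ has local cyclicity at most $N$. If the Jacobian of $(V_0,\ldots,V_{N-1})$ with respect to the parameters has rank $N$, then $N$ hyperbolic limit cycles bifurcate from it.
\end{lemma}
\begin{proof}
By Rolle's theorem, $D/r^2$ has at most $2N$ zeros near the origin, counted with multiplicity. This gives the upper bound. Under the rank condition, make $V_{N-1},\ldots,V_0$ nonzero in turn, each small and opposite in sign to the preceding one. Every step adds a sign change of $D$ on $r>0$. The $N$ positive zeros have $N$ negative partners, so all are simple.
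\end{proof}

\section{Four more focus values for each added species}\label{sec:linear}

\subsection{The three-species critical point}

We use the following certified result. Here $v_0$ is the real part of the complex pair, and $v_1,v_2,\ldots$ are the focus values.

\begin{proposition}[{\cite[Sects.~4 and~5.2]{LTY}}]\label{prop:base}
There is a strictly negative $3\times3$ matrix $A_*$ for which $E$ is a Hopf point with $v_1=\cdots=v_7=0$ and $v_8>0$. The Jacobian of $(v_0,\ldots,v_7)$ with respect to the entries has rank eight. The boundary of the carrying simplex is a heteroclinic cycle that repels on the simplex. The row sums of $A_*$ are approximately $-4.84$, $-5.57$ and $-5.14$.
\end{proposition}

Rescale time so that $A_*$ has eigenvalues $\pm i$ and $\tau<0$. Choose an analytic family $A(\nu)$ through $A(0)=A_*$, parameterized by $\nu=(v_0,\ldots,v_7)$. Let $q,\bar q,q_\tau$ be its eigenvectors, analytic in $\nu$, and let $\ell,\bar\ell,w$ be the dual rows. By the Perron--Frobenius theorem we may take $q_\tau$ and $w$ strictly positive.

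Put $u=\log x$ and $X=e^u-\one$ componentwise, so that $\dot u=A(\nu)X$. Write $u=zq+\bar z\bar q+\zeta q_\tau$. Monomials containing $\zeta$ are nonresonant in the equation for $z$. There is therefore a polynomial $Z=z+O(2)$, analytic in $\nu$, with
\[
\dot Z=Z\sum_{k=0}^8(v_k+i\omega_k)|Z|^{2k}+O(18),\qquad \omega_k\in\mathbb R .
\]
We take this as the normalization of the $v_k$. A change of normalization acts triangularly and does not affect Proposition~\ref{prop:base}. The function $F=|Z|^2$ satisfies
\begin{equation}\label{eq:F}
\dot F=2\sum_{k=0}^8v_kF^{k+1}+O(19).
\end{equation}

\begin{lemma}\label{lem:b}
At $\nu=0$ the phase of $q$ can be chosen so that, on $\zeta=0$,
\[
\partial_\zeta F=b_0|z|^2+b\Rea z^2+O(3),\qquad b>0 .
\]
\end{lemma}
\begin{proof}
Let $\odot$ denote the componentwise product. Since $\dot z=iz+\frac i2\ell(u\odot u)+O(3)$, the coefficient of $\bar z\zeta$ in $Z$ is $i\,\ell(q_\tau\odot\bar q)/(2i-\tau)$. If this number is nonzero, rotating $q$ makes it positive, and $b$ is twice its value.

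Suppose it is zero. Then $q_\tau\odot\bar q=\lambda\bar q+\lambda'q_\tau$ for some $\lambda,\lambda'\in\mathbb C$. Multiply component $j$ by $w_jq_j/q_{\tau,j}$ and sum. As $wq=0$, we get
\[
\sum_j w_j|q_j|^2=\lambda\sum_j w_j|q_j|^2/q_{\tau,j},
\]
so $\lambda$ is real. Now $(q_{\tau,j}-\lambda)\bar q_j=\lambda'q_{\tau,j}$. The vector $q$ is not a multiple of a real vector, which forces $\lambda'=0$. For the same reason, $wq=0$ implies that no $q_j$ vanishes. Hence $q_\tau=\lambda\one$, and $A_*$ has equal row sums. This contradicts Proposition~\ref{prop:base}.
\end{proof}

\subsection{A periodically forced logistic equation}

Let $h=1+\rho\cos\theta$, and let $U(\theta,\rho)$ be the $2\pi$-periodic solution of
\[
\eps U'=h-e^U,\qquad \eps>0 .
\]
Write $p=U'$, and let $\av{\cdot}$ denote the mean over a period. Define
\begin{equation}\label{eq:W}
\begin{aligned}
W_0&=\av{h'p},&
W_2&=\eps^{-2}\bigl[\av{(hh'+\eps h)p}-\rho^2/2\bigr],\\
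W_1&=\eps^{-1}\av{hp},\qquad&
W_3&=\eps^{-3}\av{(h^2-2\eps h')p}.
\end{aligned}
\end{equation}
These are power series in $\rho^2$, by the symmetry $(\theta,\rho)\mapsto(\theta+\pi,-\rho)$.

\begin{lemma}\label{lem:W}
Put $s=\sqrt{1-\rho^2}$. As $\eps\to0$, coefficient by coefficient in $\rho$,
\[
W_0\to1-s,\quad W_1\to s^{-1}-1,\quad W_2\to s^{-3}-3s^{-1}+2,\quad
W_3\to\tfrac34\bigl(s^{-5}-2s^{-3}+s^{-1}\bigr).
\]
\end{lemma}
\begin{proof}
Each Taylor coefficient of $U$ in $\rho$ is a trigonometric polynomial. It is rational in $\eps$, with denominators that are products of factors $1+ik\eps$. We may thus expand termwise in $\eps$, and we find
\begin{equation}\label{eq:p}
p=h'/h+\eps(1/h)''+O(\eps^2).
\end{equation}
The differential equation gives the exact identity $hp=h'-\eps p'+\eps p^2$. Multiply it by $1$, $h'$, $h$ and $p$ in turn, and average. Using $h''=1-h$, we obtain
\[
\begin{aligned}
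\av{hp}&=\eps\av{p^2},&
\av{hh'p}&=\rho^2/2-\eps\av{hp}+\eps\av{h'p^2},\\
\av{h^2p}&=\eps\av{h'p}+\eps\av{hp^2},\qquad&
\av{hp^2}&=\av{h'p}+\eps\av{p^3}.
\end{aligned}
\]
Hence $W_1=\av{p^2}$, $W_2=\eps^{-1}\av{h'p^2}$ and $W_3=\eps^{-1}\av{p^3}$. Insert \eqref{eq:p}. The terms of order $\eps^{-1}$ are means of odd functions and vanish. The four limits are therefore
\[
\av{h'^2/h},\qquad\av{h'^2/h^2},\qquad2\av{\Phi},\qquad3\av{\Phi/h},
\qquad\text{where }\Phi=h'^2h^{-1}(1/h)''.
\]
From $h'^2=-s^2+2h-h^2$ we get $(1/h)''=-2s^2h^{-3}+3h^{-2}-h^{-1}$ and
\[
\Phi=2s^4h^{-4}-7s^2h^{-3}+(6+3s^2)h^{-2}-5h^{-1}+1 .
\]
By Laplace's integral for the Legendre polynomials, the means of $h^{-1},\ldots,h^{-5}$ are
\[
\frac1s,\qquad\frac1{s^3},\qquad\frac{3-s^2}{2s^5},\qquad
\frac{5-3s^2}{2s^7},\qquad\frac{35-30s^2+3s^4}{8s^9}.
\]
Substitution gives the stated limits.
\end{proof}

\subsection{Solution of the focus equations}\label{sec:solve}

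Let $m=n-3\ge1$ and $N=8+4m=4n-4$. We add species $y_j=e^{U_j}$, $1\le j\le m$, and consider
\begin{equation}\label{eq:ext}
\begin{aligned}
\dot u&=A(\nu)X+\sum_{j=1}^m\bigl(-\delta^{16}\beta_jq_\tau+\delta^{17}\Rea(\kappa_jq)\bigr)(y_j-1),\\
\eps\dot U_j&=1+\delta^{-1}L_jX-y_j-\sigma\sum_{j'\ne j}(y_{j'}-1),
\end{aligned}
\end{equation}
where
\[
L_jX=j\Rea(e^{-i\phi_j}\ell X)-\gamma\,wX,\qquad
v_k=\delta^{16-2k}a_k\quad(0\le k\le7).
\]
Fix $\gamma$ so large that every coefficient of $L_j$ is negative for all $\phi_j$ and small $\nu$. The $N$ real unknowns are $a_0,\ldots,a_7$, $\kappa_j\in\mathbb C$, $\beta_j>0$ and $\phi_j\in\mathbb R$. When they range over a compact set and $\delta,\sigma>0$ are small, \eqref{eq:ext} is a strictly competitive system of the form \eqref{eq:model}.

\paragraph{The limiting displacement.}
Replace $u$ by $\delta u$, and use $(z,\zeta)$ for the rescaled coordinates. The rescaled system is analytic in $(\delta,\sigma)$ at $(0,0)$, where it becomes
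\[
\dot u=A_*u,\qquad \eps\dot U_j=1+L_ju-e^{U_j}.
\]
This is a Hopf point, so Section~\ref{sec:hopf} applies with $\delta$ and $\sigma$ among the parameters. At $\delta=\sigma=0$ the arc $\gamma_r$ is
\[
z=re^{it},\qquad\zeta=0,\qquad U_j=U(t-\phi_j,jr).
\]

We compute $D$ with the function $\delta^{-2}F(\delta u)$. By \eqref{eq:F}, its derivative along the rescaled system is $\delta^{16}$ times an analytic function. By Lemma~\ref{lem:b}, the value of that function on $\gamma_r$ at $\delta=\sigma=0$ is
\[
2\sum_{k=0}^8a_kr^{2k+2}+\sum_{j=1}^m\Psi_j\,(y_j-1),\qquad
\Psi_j=\Rea(\kappa_j\bar z)-\beta_j\bigl(b_0r^2+b\Rea z^2\bigr),
\]
where $a_8=v_8(A_*)>0$. Since $y_j-1=jr\cos(t-\phi_j)-\eps\dot U_j$, the mean of $\Psi_j(y_j-1)$ is a multiple of $r^2$ plus $-\eps\av{\Psi_j\dot U_j}$.

Put $\theta=t-\phi_j$ and $\rho=jr$. Up to a term independent of $\theta$, the function $\Psi_j$ is a combination of
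\[
\rho\cos\theta,\qquad\rho\sin\theta,\qquad\rho^2\cos2\theta,\qquad\rho^2\sin2\theta .
\]
The first two coefficients are freely determined by $\kappa_j$. The last two are $-b\beta_jj^{-2}(\cos2\phi_j,-\sin2\phi_j)$. Modulo terms independent of $\theta$, the four multipliers of $p$ in \eqref{eq:W} form another basis of the same space, and only the one in $W_3$ contains $\cos2\theta$. Consequently
\begin{equation}\label{eq:limit}
\left.\frac{D(r)}{2\pi\delta^{16}}\right|_{\delta=\sigma=0}
=a_*r^2+2\sum_{k=0}^8a_kr^{2k+2}+\sum_{j=1}^m\sum_{l=0}^3\alpha_{jl}W_l(jr).
\end{equation}
Here $a_*$ does not depend on $a_0,\ldots,a_7$. The map $(\kappa_j,\beta_j,\phi_j)\mapsto(\alpha_{j0},\ldots,\alpha_{j3})$ is a local diffeomorphism, and its image contains every vector with $\alpha_{j3}\ne0$.

\paragraph{Step 1. The equations $V_8=\cdots=V_{N-1}=0$.}
Write $(a)_K=a(a+1)\cdots(a+K-1)$. The coefficient of $\rho^{2K}$ in $s^{1-2l}$ is
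\[
\frac{(l-1/2)_K}{K!}=\frac{(-1/2)_K}{K!}\cdot\frac{(K-1/2)_l}{(-1/2)_l}.
\]
The last factor is a polynomial of degree $l$ in $K$. By Lemma~\ref{lem:W}, as $\eps\to0$ the coefficient of $r^{2K}$, $K\ge1$, in the double sum of \eqref{eq:limit} tends to
\[
\frac{(-1/2)_K}{K!}\,\Sigma_K,\qquad \Sigma_K=\sum_{j=1}^m\Pi_j(K)\,j^{2K}.
\]
The correspondence $(\alpha_{j0},\ldots,\alpha_{j3})\mapsto\Pi_j$ is a linear isomorphism onto the polynomials of degree at most three. Moreover, $\deg\Pi_j=3$ exactly when $\alpha_{j3}\ne0$.

The sequences $\Sigma_K$ are the solutions of the linear recurrence with characteristic polynomial $\prod_j(\lambda-j^2)^4$. Any $4m$ consecutive values can therefore be prescribed, and they determine the $\alpha_{jl}$. Choose $\Sigma_9\ne0$ to cancel the term $2a_8r^{18}$, and set $\Sigma_{10}=\cdots=\Sigma_N=0$.

Then $\Sigma_{N+1}\ne0$, since otherwise the sequence would have $4m$ consecutive zeros and vanish identically. Also every $\alpha_{j3}$ is nonzero. Otherwise the sequence would satisfy a recurrence of order $4m-1$, and it already has $4m-1$ consecutive zeros. The invertibility of the linear system and these inequalities persist for small $\eps>0$. Fix such an $\eps$, and choose $\kappa_j$, $\beta_j>0$ and $\phi_j$ that realize the solution.

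\paragraph{Step 2. The equations $V_0=\cdots=V_7=0$.}
The unknowns $a_0,\ldots,a_7$ now cancel the coefficients of $r^2,\ldots,r^{16}$ in \eqref{eq:limit}. They do not enter the higher coefficients. The Jacobian of $\delta^{-16}(V_0,\ldots,V_{N-1})$ in the $N$ unknowns is thus block triangular and nonsingular at $\delta=\sigma=0$, and $\delta^{-16}V_N\ne0$ there.

The implicit-function theorem continues this solution to small $\delta,\sigma>0$. We obtain a strictly competitive system with a fine focus of order $N$ that satisfies the rank condition of Lemma~\ref{lem:cyc}. This proves the local assertions of Theorem~\ref{thm:main}(a).

\section{The exterior cycle}

We first select a suitable cycle of the three-species system and then show that it survives in \eqref{eq:ext}. Some care is needed, because the response of the added species is unbounded as $\delta\to0$.

\paragraph{A cycle of odd multiplicity.}
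Let $\mathcal S$ be the carrying simplex of $A_*$. We use the following facts from \cite[Sect.~5.2]{LTY} and \cite{XiaoLi}. A positive periodic orbit lies on $\mathcal S$. Its two nontrivial multipliers are positive, and the smaller is simple and less than one. Take a section with coordinates $(\xi,\xi')$, where $\xi'$ belongs to the smaller multiplier. Solving the $\xi'$-component of the fixed-point equation leaves an analytic scalar displacement $\Delta(\xi)$. Either the orbit is isolated, or $\Delta\equiv0$ and the orbit lies in an open annulus of periodic orbits on $\mathcal S$.

Both $E$ and $\partial\mathcal S$ repel on $\mathcal S$. By the Poincar\'e--Bendixson theorem, the periodic orbits form a nonempty compact subset of the open annulus between them. The nonisolated orbits form an open and closed subset of this annulus, so there are none. Thus there are finitely many periodic orbits. The innermost attracts from inside and the outermost attracts from outside. Hence one of them, $\Gamma$, attracts from both sides.

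The zero of $\Delta$ at $\Gamma$ has odd multiplicity. Otherwise the return map would have a saddle-node, and some nonperiodic solution would tend to $\Gamma$ in backward time. That solution would lie on $\mathcal S$, since $\mathcal S$ attracts compact sets not containing the origin. This is impossible, because $\Gamma$ attracts on $\mathcal S$. Choose a small $\xi_0$ with $\Delta(\xi_0)\Delta(-\xi_0)<0$.

\paragraph{Persistence.}
We return to the unscaled system \eqref{eq:ext} and first take $\sigma=0$. Consider arcs $u:[0,T]\to\mathbb R^3$ near $\Gamma$ that start on the section with coordinate $\xi$ and return to it with the same $\xi'$. For the matrix $A_*$, this boundary-value problem has a nondegenerate solution for each $|\xi|\le\xi_0$.

For an arbitrary arc near $\Gamma$, put $f_j=1+\delta^{-1}L_j(X-\av X)$, with the mean taken over $[0,T]$. Let $y_j$ be the positive solution of
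\[
\eps\dot y_j=y_j(f_j-y_j),\qquad y_j(0)=y_j(T).
\]
It exists, is unique and depends analytically on the data, because $1/y_j$ satisfies a linear equation and $\av{f_j}=1$. We have $\av{y_j}=1$ and $0<y_j\le\max f_j=O(\delta^{-1})$.

A variation $\hat f$ of $f_j$ changes $\log y_j$ by the periodic solution of $\eps\dot{\hat U}+y_j\hat U=\hat f$. Since $y_j>0$ and $\av{y_j}=1$, the sup norm of $\hat U$ is at most a constant times that of $\hat f$, uniformly in $\delta$. After time is rescaled to $[0,1]$, a variation of $T$ acts as $\hat f=(f_j-y_j)/T$. Therefore $y_j$ and its first derivatives with respect to the arc and $T$ are $O(\delta^{-2})$.

Substitute these $y_j$ in the first equation of \eqref{eq:ext}. The coupling is $O(\delta^{14})$ in the $C^1$ norm, and $A(\nu)-A_*=O(\delta^2)$. For small $\delta$, the boundary-value problem thus has a unique nearby solution, analytic in $\xi$. Its displacement still has opposite signs at $\pm\xi_0$. Fix $\delta$. By the implicit-function theorem, the same holds for small $\sigma>0$ and under small changes of the unknowns. The $y_j$ are then defined by the coupled equations, and they still have mean one.

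The displacement has a zero, and its zeros are isolated. At a zero the arc closes. Averaging the first equation of \eqref{eq:ext} gives $\av X=0$, so we have a positive periodic orbit of the full system. Conversely, every positive periodic orbit has mean $\one$, since the interaction matrix is nonsingular. All nearby orbits that close after one turn therefore arise in this way.

It remains to exclude nearby orbits with several turns. In the variational equation for $\sigma=0$, multiply the variations of the $U_j$ by $\delta^2$. Both off-diagonal blocks become $O(\delta)$. The multipliers are consequently close to those of $\Gamma$ and to $e^{-T/\eps}$, and this persists for small $\sigma$. At most one nontrivial multiplier can lie on the unit circle, and it must equal one. In that case nearby periodic points of the return map lie on a one-dimensional center manifold, where the map is increasing, so they are fixed points.

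The orbit is therefore a limit cycle. Its first three coordinates stay near $\Gamma$, and it exists for the perturbations that create the $4n-4$ small cycles. This completes the proof of Theorem~\ref{thm:main}(a).

\section{Exponentially many small-amplitude limit cycles}

We first build a Lotka--Volterra system of dimension $3k+1$ without sign restrictions. One more species will make it strictly competitive. In the limit, the mechanism is the classical Li\'enard perturbation of a linear center \cite{LMP}. Composition as a way to multiply cycles goes back to \cite{CL}, and Chebyshev maps are used for planar systems in \cite{EKM}. Here the composition is carried out by additional species, so the degree remains two.

\subsection{A cascade of cubic maps}

Let $k\ge1$, $d=3^k$ and $N=(d-1)/2$. Let $\Lambda>0$ and $\mu\in\{0,1\}$, and put $\delta_j=\delta^{3^{j-1}}$. The variables are the deviations from one of $3k+1$ species. We denote them by $X$ and $P_j,Q_j^+,Q_j^-$ for $1\le j\le k$. Define linear forms by
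\[
\begin{gathered}
G_j=P_j+Q_j^-,\qquad C_j=3P_j-Q_j^++Q_j^-,\qquad R_j=2\Lambda C_j-3\mu\delta_j^2S_j,\\
S_1=-X,\qquad S_{j+1}=R_j-P_{j+1}/\Lambda\quad(j<k).
\end{gathered}
\]
The system is
\begin{equation}\label{eq:cascade}
\begin{aligned}
\dot X&=(1+X)(P_1+R_k),&
\dot Q_j^+&=(1+Q_j^+)\bigl(2S_j+\Lambda(2P_j-Q_j^+)\bigr),\\
\dot P_j&=(1+P_j)S_j,\qquad&
\dot Q_j^-&=(1+Q_j^-)\bigl(-S_j-\Lambda(P_j+Q_j^-)\bigr).
\end{aligned}
\end{equation}
It has Lotka--Volterra form. Let $B_0$ be its matrix for $\mu=0$, which does not depend on $\delta$. For $\mu=1$ the matrix tends to $B_0$ as $\delta\to0$.

Use $G_j,C_j$ as coordinates in place of $Q_j^\pm$. Dropping the index, we find
\begin{equation}\label{eq:GC}
\begin{aligned}
\dot G&=-\Lambda G+2PS+G(\Lambda P-S)-\Lambda G^2,\\
\dot C&=-\Lambda C+(3G-2C)(\Lambda P-S)-\Lambda C(2G-C).
\end{aligned}
\end{equation}
The term $PS$ is absent from the second equation. This exact cancellation is the reason for the factors $2$ and $-1$ in the equations for $Q_j^\pm$. It makes $C_j$ of third order in $P_j$.

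In these coordinates $B_0$ is block triangular, with eigenvalues $\pm i$, $-\Lambda$ and, if $k>1$, $-1/\Lambda$. It is therefore a Hopf point. Its center coordinate $z$ differs from $P_1+iX$ by a multiple of $C_k$. Volterra's function
\[
H=P_1-\log(1+P_1)+X-\log(1+X)
\]
satisfies $\dot H=XR_k$.

\subsection{The limiting displacement and its zeros}

Rescale by
\[
X=\delta\eta,\qquad P_j=\delta_jp_j,\qquad G_j=\delta_j^2g_j,\qquad C_j=\delta_j^3c_j .
\]
Since $\delta_{j+1}=\delta_j^3$, we have $S_j=\delta_js_j$ and $R_j=\delta_j^3\rho_j$, where the linear forms $s_j,\rho_j$ do not depend on $\delta$. By \eqref{eq:GC}, the rescaled system is polynomial in $\delta$. At $\delta=0$ it reads
\begin{equation}\label{eq:filter}
\begin{gathered}
\dot p_1=-\eta,\qquad\dot\eta=p_1,\qquad
\dot g_j+\Lambda g_j=2p_j\dot p_j,\qquad
\dot c_j+\Lambda c_j=3g_j(\Lambda p_j-\dot p_j),\\
\rho_j=2\Lambda c_j-3\mu\dot p_j,\qquad
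\dot p_{j+1}+p_{j+1}/\Lambda=\rho_j\quad(j<k).
\end{gathered}
\end{equation}
Put $p_1=r\cos t$ and $\eta=r\sin t$. The remaining equations are stable and linear when solved in order, so they have a unique $2\pi$-periodic solution.

Now take the section $\eta=0$, $p_1=r$, with $r$ in a compact subset of $(0,\infty)$. Require all variables other than $p_1$ to return to their initial values after one turn. At $\delta=0$, the Jacobian of these conditions is triangular, with diagonal entries $e^{-2\pi\Lambda}-1$ and $e^{-2\pi/\Lambda}-1$. They can therefore be solved analytically for small $\delta$. Along the resulting arc, the change in $H$ is
\begin{equation}\label{eq:dH}
\delta^{d+1}\bigl(M(r)+O(\delta)\bigr),\qquad
M(r)=\int_0^{2\pi}r\sin t\;\rho_k(t)\,\dd t ,
\end{equation}
and the error term is analytic in $(r,\delta)$. The arc closes exactly when this change is zero.

\begin{lemma}\label{lem:M}
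Let $\Lambda$ be sufficiently large. For $\mu=1$, the function $M$ has $N$ simple positive zeros. For $\mu=0$, it equals $M_0r^{d+1}$ with $M_0\ne0$.
\end{lemma}
\begin{proof}
The periodic solution of \eqref{eq:filter} is polynomial in $r$ and trigonometric in $t$, with degrees bounded independently of $\Lambda$. By induction, $p_j$, $c_j$ and $\rho_j$ contain only odd harmonics. We may therefore let $\Lambda\to\infty$ coefficient by coefficient. If $p_j\to p$, then
\[
\Lambda g_j\to\frac{\dd}{\dd t}p^2,\qquad
\Lambda c_j\to2\frac{\dd}{\dd t}p^3,\qquad
\rho_j\to\frac{\dd}{\dd t}(4p^3-3\mu p).
\]
As there is no constant harmonic, it follows that $p_{j+1}\to4p^3-3\mu p$.

For $\mu=1$, each stage applies the Chebyshev polynomial $T_3$, and its $k$th iterate is $T_d$. Integration by parts gives
\[
M(r)\to-\int_0^{2\pi}r\cos t\;T_d(r\cos t)\,\dd t .
\]
We use the identities
\[
T_d(y)=(-1)^Nd\sum_{l=0}^N\frac{(-N)_l(N+1)_l}{(3/2)_l\,l!}\,y^{2l+1},\qquad
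\int_0^{2\pi}\cos^{2l+2}t\,\dd t=\pi\frac{(3/2)_l}{(2)_l}.
\]
With $\lambda=r^2$, the limit of $M$ becomes
\[
(-1)^{N+1}\pi d\sum_{l=0}^N\frac{(-N)_l(N+1)_l}{(l+1)!\,l!}\,\lambda^{l+1}
=\frac{(-1)^{N+1}\pi d}{N!}\,\frac{\dd^{N-1}}{\dd\lambda^{N-1}}\bigl[\lambda^N(1-\lambda)^N\bigr].
\]
This polynomial has degree $N+1$. It vanishes at $0$ and $1$ and, by Rolle's theorem, at $N-1$ points between them. Its $N$ positive zeros are therefore simple, and they persist for large $\Lambda$.

For $\mu=0$, induction in \eqref{eq:filter} shows that $\rho_j$ is homogeneous of degree $3^j$ in $r$. Hence $M=M_0r^{d+1}$. The same limit gives $M_0\to-4^N\int_0^{2\pi}\cos^{d+1}t\,\dd t\ne0$.
\end{proof}

Fix such a $\Lambda$. For $\mu=1$ and small $\delta>0$, formula \eqref{eq:dH} and Lemma~\ref{lem:M} give $N$ hyperbolic limit cycles. They shrink to the equilibrium as $\delta\to0$, while the matrix tends to $B_0$.

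For $\mu=0$, take the arc with $r=1$. Its endpoints differ only in $P_1$. Let $F$ be the polynomial \eqref{eq:lyap} for $B_0$. Between the endpoints we have $\partial_{P_1}F=2\delta+O(\delta^2)$ and $\partial_{P_1}H=\delta+O(\delta^2)$. By \eqref{eq:dH}, the change in $F$ is $2M_0\delta^{2N+2}(1+O(\delta))$. Comparison with \eqref{eq:lyap} gives $l_1=\cdots=l_{N-1}=0$ and $l_N\ne0$. Thus $B_0$ has a fine focus of order $N$.

\subsection{Strict competition}

Given $n\ge5$, take $k=\lfloor(n-2)/3\rfloor$. Add uncoupled logistic species to \eqref{eq:cascade}, if necessary, so that its matrix $B$ has size $n-1$. We apply the classical lift with equal growth rates \cite{CPC,Hofbauer}. Put
\[
A=\begin{pmatrix}B&-B\one\\0&0\end{pmatrix}-\gamma\,\one\one^{\mathsf T}.
\]
For a large fixed $\gamma$, this matrix is strictly negative for all $B$ near $B_0$. Set $\xi_j=x_j/x_n$ for $j<n$, and use the time $\dd t'=x_n\dd t$. Then \eqref{eq:model} becomes
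\[
\frac{\dd\xi_j}{\dd t'}=\xi_j\bigl(B(\xi-\one)\bigr)_j,\qquad
\frac{\dd x_n}{\dd t'}=\gamma\Bigl(n-x_n\Bigl(1+\sum_{j<n}\xi_j\Bigr)\Bigr).
\]
The last equation is linear and contracting, with positive forcing. Each positive periodic orbit of the $B$-system thus has a unique periodic lift. The lift is positive and has one additional multiplier, which lies in $(0,1)$.

At $E$ the additional eigenvalue is $-\gamma n$. The function $F$, evaluated at $\xi$, shows that the order of the focus is unchanged. The lifted system for $B_0$ therefore has a fine focus of order $N=N_n$, from which $N_n$ hyperbolic cycles bifurcate within the strictly competitive class. By Lemma~\ref{lem:cyc}, its local cyclicity is exactly $N_n$.

Finally, $n\le3k+4$, and $(3^k-1)/2>(3k+4)^2$ for $k\ge7$. Hence $N_n>n^2-1$ for $n\ge23$. This proves Theorem~\ref{thm:main}(b).

\section{Conclusion}

The configuration of eight small cycles and one exterior cycle extends to every dimension, with four more small cycles for each added species. As the dimension grows, the local cyclicity increases at least like a constant times $3^{n/3}$, although the center manifold remains two-dimensional. Neither the number of parameters nor any other polynomial in $n$ bounds it.

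Our arguments do not decide whether the value $n^2-1$ is attained for $4\le n\le22$, and they give no explicit upper bound. Whether three competing species can have ten limit cycles remains open.

\end{document}
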